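\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bd}{\mathbb{D}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Jensen's formula and Jacobi operators]
{Jensen's formula and the Lieb--Thirring inequality for non-self-adjoint Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Golinskii's Lieb--Thirring inequality for complex Jacobi operators on the
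half-line, with an explicit constant. The perturbation determinant is estimated by a one-step induction.
Its zeros are counted by the classical Jensen formula, applied outside an interval longer than the
essential spectrum. No Blaschke-type theorem for functions of non-radial growth is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Lieb--Thirring inequalities measure how fast the eigenvalues of a perturbed operator approach its essential
spectrum. For self-adjoint Jacobi matrices they were established by Hundertmark and Simon \cite{husi02}.
When the entries are complex, the variational principle is lost, and eigenvalues may accumulate at interior
points of the essential spectrum. The usual substitute is to view the eigenvalues as zeros of an analytic
function and to apply a theorem on zero sets in a suitable growth class. We show that, for trace class
perturbations, Jensen's formula is all the function theory one needs.

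Consider the operator in $\ell^2(\bn)$, $\bn=\{1,2,\ldots\}$, given by the matrix
\begin{equation*}
J=\begin{bmatrix}
b_1 & c_1 & & \\
a_1 & b_2 & c_2 & \\
 & a_2 & b_3 & \ddots \\
 & & \ddots & \ddots
\end{bmatrix}
\end{equation*}
with bounded complex entries. The choice $a_n=c_n=1$, $b_n=0$ gives the free operator $J_0$, whose spectrum
is $[-2,2]$. Throughout, $V:=J-J_0$ belongs to the trace class $\cs_1$. Then the three diagonals of $V$ are
summable, and so
$$ \Delta:=\sum_{n=1}^\infty\bigl(|b_n|+|1-a_nc_n|\bigr)<\infty. $$
Off $[-2,2]$ the spectrum of $J$ consists of isolated eigenvalues of finite algebraic multiplicity. They form the
discrete spectrum $\sigma_d(J)$, and in all sums they are repeated according to this multiplicity.

The statement below, without the explicit constant, is the main theorem of Golinskii \cite{go22}.

\begin{theorem}\label{main}
If $J-J_0\in\cs_1$ and $0<\ep<1$, then
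\begin{equation}\label{lt}
\sum_{\la\in\sigma_d(J)}\frac{\dist(\la,[-2,2])}{|\la^2-4|^{\frac{1-\ep}{2}}}\le C(\ep)\,\Delta,
\qquad C(\ep)=\frac{9}{\ep(1-\ep)^2}\,.
\end{equation}
\end{theorem}

For discrete Schr\"odinger operators ($a_n=c_n=1$) the quantity $\Delta$ is the trace norm $\|J-J_0\|_1$.

The sum in \eqref{lt} was first bounded by Borichev, Golinskii and Kupin \cite{bgk09}, in terms of $\|J-J_0\|_1$ and
with a constant depending on $\|J-J_0\|$. Hansmann and Katriel \cite{haka11} obtained a constant independent of $J$
for whole-line operators, with a higher power of the distance. The value $\ep=0$ is not admissible; see
\cite{bost21} for the whole line and \cite{go22} for the half-line.

Like these upper bounds, ours is based on the perturbation determinant
\begin{equation}\label{pd}
L(\la):=\det\bigl(I+V(J_0-\la)^{-1}\bigr).
\end{equation}
We use its textbook properties \cite[Chapter IV]{gokr69}. The function $L$ is analytic in
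$\overline{\bc}\setminus[-2,2]$, and $L(\infty)=1$. Its zeros are the points of $\sigma_d(J)$, and their orders are the
algebraic multiplicities. Finally, $A\mapsto\det(I+A)$ is continuous in the trace norm. Apart from these facts and Jensen's
formula, everything is proved below.

In \cite{go22} the Jost solution is constructed from a Volterra equation by successive approximations, and the
Jost function is identified with $L$ by a result of Killip and Simon \cite{kisi03}. This gives
\begin{equation}\label{growth}
\log|L(\la)|\le\frac{2\Delta}{|\la^2-4|^{1/2}}\,.
\end{equation}
The passage from \eqref{growth} to \eqref{lt} is then delegated to the Blaschke-type theorem of \cite{bgk09}, as
amplified in \cite{haka11}. The proof of that theorem in \cite{bgk09} involves harmonic measure, estimates of
Blaschke factors and a dyadic decomposition of the disk.

In Section \ref{s1} we obtain \eqref{growth} directly from the recurrence for the principal minors of $\la-J$.
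The main simplification is in Section \ref{s2}. Jensen's formula for the complement of $[-2,2]$ is useless here,
because the right side of \eqref{growth} is not integrable against the arcsine measure $dx/\sqrt{4-x^2}$: the two
singularities reinforce each other at $\pm2$. For a longer interval $[-s,s]$ the singularities are separated, and the integral
converges. An integration over $s$ then gives \eqref{lt}.

Several ingredients have a history. The combination $p_n-zp_{n-1}$ of Section \ref{s1} and its first-order recurrence go back
to Geronimo and Case \cite{geca80}. Counting zeros in a family of subdomains and then adding up over the family is the scheme of
\cite{bgk09} and, in terms of Green functions, of Favorov and Golinskii \cite{fago15}. Eigenvalue bounds are integrated
over an auxiliary parameter in \cite{dhk09,haka11}, and Jensen sums for the continuous half-line problem are studied in
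\cite{gost21}. Our contribution is the choice of the domains $\overline{\bc}\setminus[-s,s]$, for which the whole
computation is explicit.

\section{Principal minors and the perturbation determinant}\label{s1}

For $\la\in\bc\setminus[-2,2]$ we abbreviate
$$ d(\la):=\dist(\la,[-2,2]),\qquad r(\la):=|\la^2-4|^{1/2}. $$

\begin{proposition}\label{det}
For all $\la\in\bc\setminus[-2,2]$ we have $|L(\la)|\le e^{2\Delta/r(\la)}$.
\end{proposition}

\begin{proof}
Write $\la=z+z^{-1}$ with $0<|z|<1$, so that $r:=r(\la)=|z^{-1}-z|$. Denote by $A^{[n]}$ the upper left $n\times n$
corner of a matrix $A$. Put $a_0=c_0=1$ and $\delta_n:=|b_n|+|1-a_{n-1}c_{n-1}|$; then $\sum_{n\ge1}\delta_n=\Delta$.

\smallskip
{\it The induction}. Let $p_n:=\det(\la-J^{[n]})$, $p_0:=1$, $p_{-1}:=0$. Expansion along the last row gives
\begin{equation}\label{rec}
p_n=\la p_{n-1}-p_{n-2}+h_n,\qquad h_n:=-b_np_{n-1}+(1-a_{n-1}c_{n-1})p_{n-2}.
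\end{equation}
In the variables $x_n:=p_n-zp_{n-1}$ and $y_n:=p_n-z^{-1}p_{n-1}$ this reads
\begin{equation}\label{xy}
x_n=z^{-1}x_{n-1}+h_n,\qquad y_n=zy_{n-1}+h_n,\qquad x_0=y_0=1.
\end{equation}
Let $m_n:=\max(|x_n|,|y_n|)$. The identities
$$ (z^{-1}-z)\,p_n=z^{-1}x_n-zy_n,\qquad (z^{-1}-z)\,p_{n-1}=x_n-y_n $$
show that $|p_n|$ and $|p_{n-1}|$ are at most $2m_n/(|z|r)$. Hence $|h_n|\le 2\delta_nm_{n-1}/(|z|r)$, and \eqref{xy} yields
$|z|\,m_n\le(1+2\delta_n/r)\,m_{n-1}$. Therefore
\begin{equation}\label{xbound}
|z^nx_n|\le m_0\,e^{2\Delta/r}=e^{2\Delta/r}.
\end{equation}

\smallskip
{\it The limit}. It remains to check that $z^nx_n\to L(\la)$. Let $P_n$ be the projection onto the first $n$ coordinates, and
define $L_n$ by \eqref{pd} with $P_nVP_n$ in place of $V$. As $P_nVP_n\to V$ in $\cs_1$, we have $L_n(\la)\to L(\la)$. Moreover,
$L_n$ is an $n\times n$ determinant,
$$ L_n(\la)=\det\bigl(I-V^{[n]}R_n\bigr),\qquad R_n:=\bigl((\la-J_0)^{-1}\bigr)^{[n]}. $$
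To find $R_n$, let $(\la-J_0)u=f$ with $u\in\ell^2(\bn)$ and $f=P_nf$. For $k\ge n$ the sequence $u_k$ is a linear
combination of $z^k$ and $z^{-k}$, and square summability forces $u_{n+1}=zu_n$. So the first $n$ equations say that
$R_n^{-1}=\la-J_0^{[n]}-zE_n$, where $E_k$ is the $n\times n$ matrix with $1$ at the place $(k,k)$ and zeros elsewhere. Thus
\begin{equation}\label{quot}
L_n(\la)=\frac{\det\bigl(\la-J^{[n]}-zE_n\bigr)}{\det\bigl(\la-J_0^{[n]}-zE_n\bigr)}\,.
\end{equation}
By linearity in the last row, the numerator is $p_n-zp_{n-1}=x_n$. The denominator is the same quantity for $J_0$. In that case
all $h_k$ vanish, so it equals $z^{-n}$ by \eqref{xy}. Hence $L_n(\la)=z^nx_n$, and \eqref{xbound} finishes the proof.
\end{proof}

\section{Jensen's formula and the Lieb--Thirring inequality}\label{s2}

Given $t>0$, put $s:=\sqrt{4+t^2}$. The function $w\mapsto\frac s2(w+w^{-1})$ maps the unit disk $\bd$ conformally onto
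$\overline{\bc}\setminus[-s,s]$. Taking $w=e^{-g-i\theta}$, we can write each $\la\in\bc\setminus[-s,s]$ as
\begin{equation}\label{ell}
\la=s\cosh(g+i\theta),\qquad g=g_t(\la)>0.
\end{equation}
Set $g_t:=0$ on $[-s,s]$. Thus $g_t$ is the Green function of the complement of $[-s,s]$ with the pole at infinity.

\begin{proposition}\label{jensen}
For every $t>0$,
\begin{equation}\label{jen}
\sum_{\la\in\sigma_d(J)}g_t(\la)\le\frac{4\Delta}{\pi}\int_0^\infty\frac{dv}{\sqrt{|t^2-v^2|\,(4+v^2)}}\,.
\end{equation}
\end{proposition}

\begin{proof}
The function $F(w):=L\bigl(\frac s2(w+w^{-1})\bigr)$ is analytic in $\bd$, and $F(0)=1$. Its zeros correspond, with
multiplicities, to the eigenvalues $\la\notin[-s,s]$, and have moduli $e^{-g_t(\la)}$. Jensen's formula on the circle
$|w|=e^{-g}$, $g>0$, gives
\begin{equation}\label{jen1}
\sum_{\la\in\sigma_d(J)}\max\bigl(g_t(\la)-g,\,0\bigr)=\frac1{2\pi}\int_0^{2\pi}\log\bigl|L(s\cosh(g+i\theta))\bigr|\,d\theta.
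\end{equation}
Since $s>2$, both expressions
$$ |s\cosh(g+i\theta)\pm2|^2=(s\cosh g\pm2\cos\theta)^2-t^2\sin^2\theta $$
increase with $g\ge0$. Comparing with $g=0$, we get
$$ r\bigl(s\cosh(g+i\theta)\bigr)^2\ge|s^2\cos^2\theta-4|=|t^2\cos^2\theta-4\sin^2\theta|. $$
So, by Proposition \ref{det}, the right side of \eqref{jen1} is at most
$$ \frac{4\Delta}{\pi}\int_0^{\pi/2}\frac{d\theta}{\sqrt{|t^2\cos^2\theta-4\sin^2\theta|}}\,. $$
The substitution $v=2\tan\theta$ turns this into the right side of \eqref{jen}. Now let $g\downarrow0$ and use monotone convergence.
\end{proof}

The eigenvalues on $[-s,s]$ are not seen by \eqref{jen}. Those which are not too close to $\pm2$ enter with the required weight.

\begin{lemma}\label{green}
If $\la\in\bc\setminus[-2,2]$ and $r(\la)\ge2t$, then $g_t(\la)\ge\dfrac{d(\la)}{\sqrt5\,r(\la)}$.
\end{lemma}

\begin{proof}
Write $d=d(\la)$, $r=r(\la)$. We claim that $\dist(\la,[-s,s])\ge d/2$. If $|\re\la|\le2$, this distance equals $d$.
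Otherwise $d$ is the distance from $\la$ to one of the points $\pm2$, and the distance to the other one is at most $d+4$. Then
$$ s^2\le4+\frac{r^2}4\le4+\frac{d(d+4)}4\le\Bigl(2+\frac d2\Bigr)^2, $$
so $s-2\le d/2$, and the claim follows.

In particular, $\la$ has the form \eqref{ell}. As $|\sinh(u+i\theta)|^2=\sinh^2u+\sin^2\theta$ increases with $u\ge0$,
$$ \frac d2\le|\la-s\cos\theta|\le\int_0^g|s\sinh(u+i\theta)|\,du\le g\,|s\sinh(g+i\theta)|=g\,|\la^2-s^2|^{1/2}. $$
Finally, $|\la^2-s^2|\le r^2+t^2\le5r^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{jensen} and Lemma \ref{green}, for all $t>0$
\begin{equation*}
\sum_{\la\in\sigma_d(J):\ r(\la)\ge2t}\frac{d(\la)}{r(\la)}\le
\frac{4\sqrt5\,\Delta}{\pi}\int_0^\infty\frac{dv}{\sqrt{|t^2-v^2|\,(4+v^2)}}\,.
\end{equation*}
Multiply by $\ep2^\ep t^{\ep-1}$, integrate over $t>0$, and apply Tonelli's theorem to both sides. On the left,
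$\int_0^{r/2}\ep2^\ep t^{\ep-1}\,dt=r^\ep$. On the right, the substitution $t=uv$ separates the variables. The result is
\begin{equation}\label{final}
\sum_{\la\in\sigma_d(J)}\frac{d(\la)}{r(\la)^{1-\ep}}\le\frac{4\sqrt5\,\ep2^\ep\Delta}{\pi}
\int_0^\infty\frac{u^{\ep-1}\,du}{\sqrt{|1-u^2|}}\int_0^\infty\frac{v^{\ep-1}\,dv}{\sqrt{4+v^2}}\,.
\end{equation}
Both integrals converge for $0<\ep<1$, which proves the inequality with a constant depending only on $\ep$.

To get the stated value, put $u=\sin\varphi$ for $u<1$ and $u=1/\sin\varphi$ for $u>1$. Since $\sin\varphi\ge2\varphi/\pi$ on
$[0,\pi/2]$, the first integral is
$$ \int_0^{\pi/2}\bigl(\sin^{\ep-1}\varphi+\sin^{-\ep}\varphi\bigr)\,d\varphi\le\frac{\pi}{2\ep(1-\ep)}\,. $$
Since $\sqrt{4+v^2}\ge\max(2,v)$, the second one is at most $2^{\ep-1}/(\ep(1-\ep))$. So the constant in \eqref{final} does not
exceed $\sqrt5\,4^\ep/(\ep(1-\ep)^2)$, and $4\sqrt5<9$.
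\end{proof}

\begin{remark}
The same proof gives the whole-line version of \eqref{lt}, stated in \cite{go21}, with the same $C(\ep)$ and with $\Delta$ summed
over $\bz$. Only Proposition \ref{det} needs a comment. Truncate $V$ to the indices $-N,\ldots,N$, and renumber them $1,\ldots,n$.
Square summability now gives $u_0=zu_1$ as well, so both matrices in \eqref{quot} acquire the term $-zE_1$. The leading principal
minors $p_k$ of $\la-J^{[n]}-zE_1$ satisfy \eqref{rec} with $p_0=1$, $p_{-1}=z$ and the same convention $a_0=c_0=1$. Hence
$x_0=1-z^2$, $y_0=0$, and $m_0=|x_0|$. The quotient \eqref{quot} becomes $z^nx_n/x_0$, and the inequality in \eqref{xbound} bounds
its modulus by $e^{2\Delta/r}$, as before.
\end{remark}

\end{document}
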